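# Leptogenesis without violation of $B-L$ and without mass degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that two Dirac singlet fermions above the electroweak scale can generate the observed baryon asymmetry with $B-L$ exactly conserved and no mass degeneracy. Until now this scenario required $M_2/M_1-1\lesssim10^{-5}$. A flavour asymmetry is created when the thermal mass of the lighter singlet crosses the mass of the heavier one. The heavier singlet passes part of it to a lepton flavour to which the lighter one does not couple, and the lighter singlet holds a net lepton number when the sphalerons switch off. We derive analytic lower bounds on the baryon asymmetry from the momentum-averaged kinetic equations. For $M_1=200$ GeV they exceed the observed value for every $M_2$ from the previously known region up to $10^6$ GeV. For hierarchical masses they grow as $M_2^{1/3}$.

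## 1 Introduction

Leptogenesis [1] usually relies on Majorana masses to create a $B-L$ asymmetry, which sphalerons [2] share with the baryons. Violation of $B-L$ can be avoided if some lepton number is hidden in gauge singlets when the sphalerons freeze out [3].

Gonzalez-Garcia, Racker and Rius [4] studied a particularly economical version of this idea: the Standard Model (SM) plus Dirac singlets $N_i$ with masses near the TeV. Solving Boltzmann equations for decays and scatterings, they found that the observed asymmetry, $Y_B^{\rm obs}\simeq8.7\times10^{-11}$, requires $M_2/M_1-1\lesssim10^{-5}$. Their non-resonant example, with masses of 250 and 275 GeV, fell short by five orders of magnitude.

Later work has avoided degeneracy under other conditions. With a small violation of $B-L$, decays suffice for $M_1\gtrsim10^6$ GeV [5]. Singlet oscillations [6] work for three non-degenerate GeV neutrinos [7], and for three Majorana neutrinos with mass ratios $1:2:3$ and $M_1\simeq5$ TeV [8]. Recently, thermal coherences of the lepton doublets in Higgs decays have been proposed as a source for two non-degenerate GeV singlets, Dirac or Majorana [9]. To our knowledge, the condition of Ref. [4] has not been relaxed for singlets above the electroweak scale with exact $B-L$.

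Here we remove it, keeping the Lagrangian, the two singlets and the empty initial state of Ref. [4]. The masses of their non-resonant example give $Y_B\ge2.2\times10^{-10}$ with suitable couplings, and mass ratios up to $10^4$ are viable.

Several ingredients are known. The source is a form of oscillation leptogenesis [6], which equations for number densities do not capture. Its enhancement by thermal masses was found in Ref. [10], and analytic solutions in other regimes are given in Ref. [11]. Protecting an asymmetry in a weakly coupled flavour was used in Refs. [7, 8, 12], and the conversion of existing charges by singlets in Ref. [13]. What we add is a solution through the level crossing with an explicit error bound, and a transfer of charge by the heavy singlet that makes the asymmetry increase with the hierarchy.

Sec. 2 describes the model and the mechanism, and Sec. 3 sets up the kinetic equations. We derive the bounds in Sec. 4 and summarize in Sec. 5.

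## 2 The Framework

The Lagrangian is

$$
\mathcal L=\mathcal L_{\rm SM}+\overline N_i(i\gamma^\mu\partial_\mu-M_i)N_i-\big(\lambda_{\alpha i}\,\overline\ell_\alpha\tilde hP_RN_i+{\rm h.c.}\big),\qquad i=1,2, \tag{1}
$$

with $\Delta M^2=M_2^2-M_1^2>0$. Assigning lepton number one to the $N_i$, all interactions conserve $B-L$.

As in Ref. [4], the origin of the light neutrino masses is assumed to play no role during leptogenesis. Tiny Dirac Yukawa couplings to additional massless singlets are one option that keeps $B-L$ exact. We do not fit the oscillation data with the couplings in Eq. (1).

### 2.1 The CP Asymmetry

With rows $e,\mu,\tau$, we take

$$
\lambda=\begin{pmatrix}0&\lambda_2\sin\beta\\ \lambda_1&f_2e^{i\phi}\\ f_1&\lambda_2\cos\beta\end{pmatrix},\qquad f_{1,2}\ll\lambda_2<\lambda_1,\quad\beta\ll1. \tag{2}
$$

Define $\Lambda^\alpha_{ij}=\lambda^*_{\alpha i}\lambda_{\alpha j}$, $m_\alpha=\Lambda^\alpha_{12}$ and $m=m_\mu+m_\tau$. The only CP-odd invariant is

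$$
J={\rm Im}(m_\mu m_\tau^*)=\lambda_1\lambda_2f_1f_2\cos\beta\sin\phi. \tag{3}
$$

Let $Y_X$ denote a density divided by the entropy density $s$, and let $\Delta_\alpha=B/3-L_\alpha$. The charges

$$
Q_e=-Y_{\Delta_e},\qquad Q_\mu=Y_{N_1-\bar N_1}-Y_{\Delta_\mu},\qquad Q_\tau=Y_{N_2-\bar N_2}-Y_{\Delta_\tau} \tag{4}
$$

are changed only by $f_1$, $f_2$ and $\beta$. Their sum vanishes, so we write $(Q_e,Q_\mu,Q_\tau)=(-V,\,Q,\,V-Q)$.

### 2.2 The Generation of $B$: Basic Requirements

Conservation of $B-L$ gives

$$
Y_B=\frac{28}{79}\,Y_N(T_f),\qquad Y_N=\sum_iY_{N_i-\bar N_i}=\sum_\alpha Y_{\Delta_\alpha}, \tag{5}
$$

where $T_f=131.7$ GeV is the sphaleron freeze-out temperature [14]. Three things must happen.

- **Production.** Since $\lambda_1>\lambda_2$, the thermal mass makes $N_1$ the heavier state at high temperature. The levels cross at $T_r\gg M_2$. If $N_1$ is then in equilibrium and $N_2$ is not, a charge $Q\propto J$ is produced.
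- **Survival.** The same couplings $f_i$ erase $Q$. If $Q$ itself must last until $T_f$, then $f_i^2\lesssim M_i/M_*$ up to numerical factors, where $M_*=T^2/H=7.12\times10^{17}$ GeV. However, $N_2$ also shares the charge with the electron flavour, and that share is conserved once $N_2$ has disappeared. It is then enough that $f_1^2\lesssim M_2/M_*$.
- **Storage.** $N_1$ must still be abundant at $T_f$. Being a Dirac fermion, it holds an asymmetry even in full equilibrium.

The relaxed limit on $f_1$ is what makes a large hierarchy favourable.

## 3 The Kinetic Equations

We assume radiation domination from a temperature well above $T_r$, with $g_*=106.75$ and no initial singlets. Production at $T\sim T_r$ and washout at much lower temperatures can be treated separately.

### 3.1 Production

For $T\gg M_2$ only the right-handed components of the singlets interact. Let $x=M_*/T$, and let $1+r$ be their density matrix divided by the equilibrium distribution. The standard momentum-averaged equations [6, 10, 15] are

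$$
\frac{dr}{dx}=-i(\mathcal Hr-r\mathcal H^\dagger),\qquad \mathcal H=\omega_0x^2\,{\rm diag}(0,1)+\kappa\,\lambda^\dagger\lambda,\qquad r(0)=-1, \tag{6}
$$

$$
\frac{dY_{\Delta_\alpha}}{dx}=-\gamma Y_{\rm eq}\,{\rm tr}\big(\Lambda^\alpha r-\Lambda^{\alpha*}\bar r\big). \tag{7}
$$

The antiparticle matrix $\bar r$ obeys Eq. (6) with $\lambda\to\lambda^*$. Terms proportional to chemical potentials are treated in Sec. 3.2; they affect $Q$ only at fourth order in the $f_i$. The constants are

$$
\kappa=a-\frac{i\gamma}2,\qquad a=\frac{\pi^2}{144\,\zeta(3)}=0.05702,\qquad\omega_0=\frac{4a\,\Delta M^2}{M_*^2},\qquad Y_{\rm eq}=1.951\times10^{-3}.
$$

The value of $a$ is the average of the thermal energy shift $\lambda^\dagger\lambda\,T^2/8p$ [15, 16]. Published production rates are $\gamma\simeq0.010$ [10] and $0.012$ [8]. We use $\gamma=0.009$ for production and $0.012$ for washout, both choices being unfavourable.

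We expand in $f_{1,2}$, keeping all orders in $\lambda_{1,2}$. At zeroth order $r=-{\rm diag}(e_1,e_2)$, with $e_i=e^{-\gamma_ix}$ and $\gamma_i=\gamma\lambda_i^2$. At first order $r_{21}=m^*R$, where

$$
\frac{dR}{dx}=-AR+S,\quad R(0)=0,\qquad A=\Gamma+i(\omega_0x^2-\delta),\qquad S=i(\kappa e_1-\kappa^*e_2). \tag{8}
$$

Here $\Gamma=(\gamma_1+\gamma_2)/2$ and $\delta=a(\lambda_1^2-\lambda_2^2)$. The levels cross at $x_r=M_*/T_r=\sqrt{\delta/\omega_0}$.

The particle contribution to $Y_{\rm eq}^{-1}\,dQ/dx$ is

$$
\frac{dr_{11}}{dx}+\gamma\,{\rm tr}(\Lambda^\mu r)=\gamma(f_2^2r_{22}-f_1^2r_{11})+2a\,{\rm Im}(mr_{21})+\gamma\,{\rm Re}\big[(m_\mu-m_\tau)r_{21}\big].
$$

At second order, the only part odd under $\phi\to-\phi$ is $-2\gamma J\,{\rm Im}R$. Subtracting the antiparticles, the charge produced is

$$
Q_0=4\gamma Y_{\rm eq}f_1f_2\cos\beta\sin\phi\;I,\qquad I=-\lambda_1\lambda_2\int_0^\infty{\rm Im}R\,dx. \tag{9}
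$$

### 3.2 Washout and transfer

After the crossing, $N_1$ is in chemical equilibrium with $\ell_\mu h$ and $N_2$ with $\ell_\tau h$. Define $\xi_\alpha=T^2(\mu_{\ell_\alpha}+\mu_h)/6s$. Then $Y_{N_1-\bar N_1}=\chi_1\xi_\mu$ and $Y_{N_2-\bar N_2}=\chi_2\xi_\tau$, where

$$
\chi_i=\chi(M_i/T),\qquad\chi(z)=\frac{12z^2}{\pi^2}\sum_{n\ge1}(-1)^{n+1}\mathcal K_2(nz)\le2, \tag{10}
$$

and $\mathcal K_n$ are modified Bessel functions. A relativistic singlet whose left-handed component has not yet equilibrated has $\chi_i=1$. Our bounds cover both cases.

The fast SM reactions impose $\xi_\alpha=-C_{\alpha\beta}Y_{\Delta_\beta}$, with [10, 13]

$$
C=\frac1{711}\begin{pmatrix}257&20&20\\20&257&20\\20&20&257\end{pmatrix}\quad\text{or}\quad C=\begin{pmatrix}6/13&0&0\\0&41/111&4/111\\0&4/111&41/111\end{pmatrix}. \tag{11}
$$

The first matrix applies below about $10^5$ GeV. The second applies between $10^5$ and $10^6$ GeV, where $e_R$ is out of equilibrium. Our bounds also hold for both.

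Eq. (4) now gives $\xi_\alpha=P_{\alpha\beta}Q_\beta$, with $P=[C^{-1}+{\rm diag}(0,\chi_1,\chi_2)]^{-1}$. Since $P$ is symmetric, we can write

$$
\xi_\mu-\xi_\tau=c_1Q-c_2V,\qquad\xi_e-\xi_\tau=c_2Q-c_3V.
$$

A weak coupling $\lambda_{\alpha i}$ transfers charge at a rate per unit $x$ equal to $|\lambda_{\alpha i}|^2w(M_i/T)$ times the corresponding difference of the $\xi$'s. As in Ref. [8], we interpolate between the relativistic and non-relativistic rates, but we add them instead of taking the larger:

$$
w(z)=0.013\,\frac{z^2\mathcal K_2(z)}2+\frac3{4\pi^3}z^3\mathcal K_1(z). \tag{12}
$$

The first term describes scatterings, with $0.013\simeq12\gamma n_{\rm eq}/T^3$. The second describes decays with the Dirac width $|\lambda_{\alpha i}|^2M_i/16\pi$. We will use

$$
w\le0.034,\qquad w\le0.013+0.025z^2,\qquad w\ge0.013\ \text{ for }z\le5.
$$

The integral $W(z)=\int_0^zw$ has $W(\infty)=0.1446$.

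With $z=M_2/T$, the evolution is

$$
\frac{dQ}{dz}=-k\,(c_1Q-c_2V),\qquad\frac{dV}{dz}=k_e\,(c_2Q-c_3V),\qquad Q(0)=Q_0,\quad V(0)=0, \tag{13}
$$

$$
k=K_1w(zM_1/M_2)+K_2w(z),\quad k_e=K_ew(z),\quad K_i=\frac{f_i^2M_*}{M_2},\quad K_e=\frac{\lambda_2^2\sin^2\!\beta\;M_*}{M_2}.
$$

At $T_f$ the first matrix in Eq. (11) gives $Q_\mu=(3+\chi_1)\xi_\mu+\frac{20}{237}Y_N$, and similarly for the other flavours. With $t_i=\chi_i/(3+\chi_i)$, Eq. (5) becomes

$$
Y_B=\frac{28}{79}\,\frac{(t_1-t_2)Q+t_2V}{1+\frac{20}{237}(t_1+t_2)}. \tag{14}
$$

## 4 Results

We set $\sin\phi=1$. Since $Y_B\propto\sin\phi$, any excess over the observed value can be removed by reducing the phase.

### 4.1 The asymmetry produced at the crossing

Solving Eq. (8) and exchanging the order of integration gives $\int_0^\infty R\,dx=\int_0^\infty SG\,dx$, where

$$
G(x)=\int_0^\infty e^{-A(x)y}E(y)\,dy,\qquad E(y)=e^{-i\omega_0(xy^2+y^3/3)}.
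$$

We first show that $G$ can be replaced by $1/A$ under the integral, with a controlled error.

In the sector $-\pi/4\le\arg x\le0$ one has ${\rm Re}A\ge\Gamma$ and $|E|\le1$, while $S$ decays exponentially. The integrals of $SG$ and $S/A$ can therefore be taken along $x=te^{-i\pi/4}$. On this ray $|S|\le2|\kappa|$ and $A=u-i\delta$, with $u=\Gamma+\omega_0t^2$.

Since $E(0)=1$ and $E'(0)=0$, two integrations by parts give

$$
G-\frac1A=\frac1{A^2}\int_0^\infty e^{-Ay}E''\,dy,\qquad|E''|\le2\omega_0(t+y)+\omega_0^2(2ty+y^2)^2.
$$

Hence

$$
\Big|G-\frac1A\Big|\le\frac1{u^2+\delta^2}\left[2\omega_0\Big(\frac tu+\frac1{u^2}\Big)+\omega_0^2\Big(\frac{8t^2}{u^3}+\frac{24t}{u^4}+\frac{24}{u^5}\Big)\right].
$$

We integrate the first term over $t$ exactly and use $u^2+\delta^2\ge\delta^2$ in the others. With $\tan\theta=\Gamma/\delta$ and $\nu^2=\omega_0/\Gamma^3$, the result is

$$
\left|\int_0^\infty\!\Big(R-\frac SA\Big)dx\right|\le\frac{2|\kappa|}{\delta^2}\left[\ln\frac1{\sin\theta}+\pi\nu+4\nu^2+\frac{105\pi}{32}\nu^3\right]. \tag{15}
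$$

On the real axis,

$$
-{\rm Im}\frac SA=\frac{\frac\gamma2\omega_0x^2(e_1+e_2)+a(\gamma_2e_2-\gamma_1e_1)}{|A|^2}. \tag{16}
$$

For $\Gamma\ll\delta$ this is a narrow peak at $x_r$. Writing $\alpha_i=\gamma_ix_r$, the peak gives

$$
I\simeq\frac\pi2\,x_r\,\frac{\sqrt{\alpha_1\alpha_2}}{\alpha_1-\alpha_2}\big(e^{-\alpha_2}-e^{-\alpha_1}\big). \tag{17}
$$

The last factor is the difference between the two occupancies at the crossing.

To obtain a strict bound, put $x=x_rX/\sqrt{\cos\theta}$. Then $|A|^2=\delta^2D/\cos^2\theta$, with $D=X^4-2X^2\cos\theta+1$, and

$$
\int_0^\infty\frac{X\,dX}D=\frac{\pi-\theta}{2\sin\theta},\qquad\int_0^\infty\frac{dX}D=\int_0^\infty\frac{X^2dX}D=\frac\pi{4\sin(\theta/2)}.
$$

The normalized measure proportional to $X\,dX/D$ is invariant under $X\to1/X$. It therefore has $\langle\ln X\rangle=0$, and its mean is $\langle X\rangle=\pi\cos(\theta/2)/(\pi-\theta)$. Jensen's inequality gives $\langle X^{\pm1}e^{-bX}\rangle\ge e^{-b\langle X\rangle}$. Using also $\gamma\delta/2+a\gamma_2=a\Gamma$, the terms of Eq. (16) that contain $e_2$ integrate to at least

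$$
\frac{a\,x_r}{2\delta}(\pi-\theta)\sqrt{\cos\theta}\;\exp\Big(-\frac{\alpha_2\langle X\rangle}{\sqrt{\cos\theta}}\Big). \tag{18}
$$

The only negative term is the one with $\gamma_1e_1$. For $x<x_r/2$ we have $|A|\ge3\delta/4$, and for $x>x_r/2$ we have $e_1\le e^{-\alpha_1/2}$. The magnitude of its integral is thus at most

$$
\frac a{\delta^2}\left[\frac{16}9+\frac{\pi\alpha_1e^{-\alpha_1/2}}{4\sin(\theta/2)}\right]. \tag{19}
$$

From now on we choose $\alpha_1=20$ and $\alpha_2=1/2$. This fixes

$$
\lambda_1=\sqrt{40}\,\lambda_2=16.5\Big(\frac{\Delta M^2}{M_*^2}\Big)^{1/6},\qquad x_r=8.15\Big(\frac{M_*^2}{\Delta M^2}\Big)^{1/3}, \tag{20}
$$

together with $\delta x_r=123.54$, $\Gamma x_r=10.25$, $\theta=0.0828$ and $\nu=0.339$.

In units of $a/\delta^2$, expressions (18), (19) and (15) equal $112.8$, $1.80$ and $8.86$. Therefore

$$
I\ge\frac{\sqrt{10}}{19.5}\,\frac{102.1}{123.54}\,x_r\ge0.134\,x_r,
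$$

to be compared with $0.154\,x_r$ from Eq. (17).

We also choose $K_e=10^3$. This gives $\sin^2\beta=18M_2/T_r$, which is at most $0.04$ in all cases below. Eq. (9) then yields

$$
Q_0\ge7.5\times10^{-5}\,f_1f_2\Big(\frac{M_*^2}{\Delta M^2}\Big)^{1/3}. \tag{21}
$$

### 4.2 The surviving charge

For the first matrix in Eq. (11), let $d_i=1/(3+\chi_i)$. Inversion gives

$$
(c_1,c_2,c_3)=\big(d_1+d_2,\ d_2,\ d_2+\tfrac13\big),
$$

up to corrections bounded in each entry by $\frac{20}{79}\big(\frac2{15}\big)^2<0.0046$. For the second matrix, let $b_i=41/15+\chi_i$ and $b_0=4/15$. Then

$$
c_1=\frac{b_1+b_2-2b_0}{b_1b_2-b_0^2},\qquad c_2=\frac{b_1-b_0}{b_1b_2-b_0^2},\qquad c_3=\frac{b_1}{b_1b_2-b_0^2}+\frac6{13}.
$$

The combinations needed below are ratios of functions linear in each $\chi_i$, so it suffices to check the corners of the range $1\le\chi_1\le2$, $0\le\chi_2\le2$. In both cases

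$$
0<c_2<c_1,\quad c_2\le0.35,\quad0.53\le c_3\le0.84,\quad\frac{c_2}{c_3}\ge0.29,\quad c_1-0.29\,c_2\le\frac12. \tag{22}
$$

The off-diagonal coefficients in Eq. (13) are positive, so $Q>0$ and $V\ge0$ at all times. The ratio $\varrho=V/Q$ obeys

$$
\frac{d\varrho}{dz}=k_e(c_2-c_3\varrho)+k\varrho\,(c_1-c_2\varrho). \tag{23}
$$

The last term is non-negative for $\varrho\le1$. It follows that

$$
\varrho\ge0.29\,(1-e^{-\Omega}),\qquad\Omega=\int_0^zk_ec_3\,dz',
$$

with $\Omega\ge6.8z$ for $z\le5$. Inserting this in Eq. (13) gives $d\ln Q/dz\ge-k\,(\frac12+0.102\,e^{-\Omega})$. For $K_1+K_2\le62$, the second term integrates to less than $0.02$. Hence, as long as $\chi_1\ge1$,

$$
Q(z)\ge0.98\,Q_0\exp\Big(-\frac12\int_0^zk\,dz'\Big). \tag{24}
$$

### 4.3 Moderate mass ratios

Take $200\le M_1\le290$ GeV, so that $\chi_1\ge1$ down to $T_f$. Choose

$$
f_i^2=\frac{M_i}{M_*W_i},\qquad W_i=W(M_i/T_f).
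$$

Then $K_1+K_2\le62$, and $\int k\,dz=2$ at $T_f$. Combining Eqs. (14), (21) and (24) with the bound on $\varrho$,

$$
\boxed{\,Y_B\ge8.9\times10^{-6}\,\frac{t_1-0.71\,t_2}{(M_*\Delta M^2)^{1/3}}\sqrt{\frac{M_1M_2}{W_1W_2}}\,} \tag{25}
$$

where the $t_i$ are evaluated at $T_f$.

For $M_1=200$ GeV one has $t_1=0.324$ and $W_1=0.0327$. The factor $t_1-0.71t_2$ increases with $M_2$, and $M_2/W_2\ge T_f/0.034$. This covers three intervals:

- For $1+10^{-5}\le M_2/M_1\le2$, the factor is at least $0.094$, and $Y_B>9\times10^{-11}$.
- For $2\le M_2/M_1\le5$, it is at least $0.199$, and $Y_B>9\times10^{-11}$.
- For $5\le M_2/M_1\le100$, it is at least $0.319$. Using $W_2\le0.1446$ gives $Y_B>1.2\times10^{-10}$.

For larger $M_2$, Eq. (25) decreases as $M_2^{-1/6}$.

### 4.4 Hierarchical masses

Now let $M_2\ge100M_1$ and $M_2\ge2\times10^4$ GeV, and choose

$$
f_1^2=6.2\,\frac{M_2}{M_*},\qquad f_2^2=6.9\,\frac{M_2}{M_*}. \tag{26}
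$$

With this $f_1$, the muon and tau flavours equilibrate with each other before $T_f$, but only after $N_2$ has decoupled.

For $z\le12$ we have $w(zM_1/M_2)\le0.0134$, so $\int_0^{12}k\,dz\le2$. Eq. (24) gives $Q(12)\ge0.36\,Q_0$.

For $z\ge6$ we have $\chi_2<0.075$, which improves Eq. (22) to $c_2/c_3\ge0.405$. Since $\Omega(12)-\Omega(6)>5.8$, Eq. (23) gives $\varrho(12)\ge0.40$.

At later times $dV/dz\ge-0.84\,k_eV$, and $W(\infty)-W(12)=1.21\times10^{-4}$. At least 90% of $V(12)$ therefore survives. Together with Eq. (21),

$$
V\ge6.3\times10^{-5}\,(M_2/M_*)^{1/3}.
$$

No remaining interaction changes $V$, because $\lambda_{e1}=0$. The coupling $f_1$ then enforces $\xi_\mu=\xi_\tau\equiv\xi$, since $\int kc_1\,dz\gtrsim6$ by $T_f$. The total charge of these two flavours and $N_1$ is

$$
V=(6+\chi_1)\,\xi+\frac{40}{237}Y_N,\qquad Y_N=\chi_1\xi.
$$

Eq. (5) gives our main result:

$$
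\boxed{\,Y_B=\frac{84\,\chi_1}{1422+277\,\chi_1}\,V\ \ge\ 6.3\times10^{-5}\,\frac{84\,\chi_1}{1422+277\,\chi_1}\Big(\frac{M_2}{M_*}\Big)^{1/3}} \tag{27}
$$

with $\chi_1=\chi(M_1/T_f)$.

For $M_1=100$, $200$ and $600$ GeV, Eq. (10) gives $\chi_1=1.83$, $1.44$ and $0.224$. For $M_1=200$ GeV the bound is $1.2\times10^{-10}$ at $M_2/M_1=100$ and rises from there. Eqs. (25) and (27) thus cover every $M_2$ up to $10^6$ GeV. At $M_2=10^6$ GeV, all masses $100\le M_1\le600$ GeV work.

Table 1 lists some values.

| $M_1$ | $M_2$ | $\lambda_1$ | $f_1$ | $f_2$ | $T_r$ | Bound on $Y_B$ |
|---|---|---|---|---|---|---|
| 250 | 275 | $9.0\times10^{-5}$ | $8.8\times10^{-8}$ | $8.7\times10^{-8}$ | $2.6\times10^6$ | $2.2\times10^{-10}$ |
| 200 | $10^3$ | $1.8\times10^{-4}$ | $9.3\times10^{-8}$ | $1.0\times10^{-7}$ | $1.1\times10^7$ | $2.1\times10^{-10}$ |
| 200 | $2\times10^4$ | $5.0\times10^{-4}$ | $4.2\times10^{-7}$ | $4.4\times10^{-7}$ | $8.1\times10^7$ | $1.2\times10^{-10}$ |
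| 200 | $10^6$ | $1.8\times10^{-3}$ | $3.0\times10^{-6}$ | $3.1\times10^{-6}$ | $1.1\times10^9$ | $4.6\times10^{-10}$ |
| 100 | $10^6$ | $1.8\times10^{-3}$ | $3.0\times10^{-6}$ | $3.1\times10^{-6}$ | $1.1\times10^9$ | $5.6\times10^{-10}$ |
| 600 | $10^6$ | $1.8\times10^{-3}$ | $3.0\times10^{-6}$ | $3.1\times10^{-6}$ | $1.1\times10^9$ | $8.9\times10^{-11}$ |

*Table 1. Lower bounds from Eq. (25) (first two rows) and Eq. (27) (other rows). Masses and temperatures are in GeV.*

The zero in Eq. (2) need not be exact. A coupling $|\lambda_{e1}|\lesssim2\times10^{-8}$ reduces $V$ by only a few per cent.

### 4.5 A third singlet

If there are three Dirac singlets, as in the inverse see-saw, the transfer can be left to the heaviest. Take $M_1=200$ GeV, $M_2=1$ TeV, $M_3=10^5$ GeV and $\beta=0$, with

$$
\lambda_{e3}=3\times10^{-4},\qquad\lambda_{\mu3}=0,\qquad\lambda_{\tau3}^2=10^3\,\frac{M_3}{M_*},\qquad f_1^2=f_2^2=6.2\,\frac{M_3}{M_*}.
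$$

No new CP phase appears. Since $\lambda_{e3}>\lambda_1$, the level of $N_3$ crosses neither of the others. It modifies Eq. (6) only at relative order $\lambda_{\tau3}^2/\lambda_{e3}^2\sim10^{-3}$, so Eq. (21) still holds.

We now include $N_3$ in $Q_e$ and use Eq. (13) with $z=M_3/T$. The susceptibility of $N_3$ replaces $\frac13$ by $1/(3+\chi_3)$ and $\frac6{13}$ by $1/(\frac{13}6+\chi_3)$ in $c_3$. In Eq. (22) this only weakens the lower limit on $c_3$ to $0.39$, which leaves Eq. (24) valid because $K_1+K_2=12.4$.

The steps of Sec. 4.4, now with $\varrho(12)\ge0.29$, give

$$
V\ge4.3\times10^{-5}\,\frac{M_3}{(M_*\Delta M^2)^{1/3}}=4.9\times10^{-8}.
$$

The first equality in Eq. (27) applies with $\chi_1\to\chi_1+\chi_2$. The result is $Y_B\ge3.2\times10^{-9}$, more than 35 times the observed value.

### 4.6 Accuracy

The bounds follow from the kinetic equations of Sec. 3, which are themselves approximate.

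The expansion in the $f_i$ is controlled by $f_i^2/\lambda_i^2$ and by the conversion probability at the crossing, $\pi af_2^2x_r$. Neither exceeds about $10^{-2}$. Mass corrections at the crossing are of order $M_2^2/T_r^2<10^{-5}$.

We neglected coherences between doublet flavours, which the tau Yukawa coupling $y_\tau\simeq10^{-2}$ damps [17]. The corrections are of relative order $\lambda_1^2/y_\tau^2\lesssim0.04$. This condition is the reason we stop at $M_2=10^6$ GeV.

Momentum averaging does not shift the crossing, because the vacuum and thermal terms both scale as $1/p$. In the approximation of Eq. (17), the source is proportional to the momentum average of $\gamma\,e^{-\gamma\lambda_2^2x_r}$. For a profile $\gamma\propto1/p$ one has $\langle\gamma^2\rangle/\langle\gamma\rangle^2=1.85$. Jensen's inequality then limits the loss to 27% after readjusting $\lambda_2$.

We expect electroweak breaking to change the susceptibilities at $T_f$ by about 10%. The interpolation (12) is also approximate, and the bounds scale inversely with its normalization.

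Altogether we estimate an uncertainty of about 50%. This is comparable to the margin near $M_2=2\times10^4$ GeV and larger than the margin at $M_1=600$ GeV. It is well below the factor of five found for $M_1=200$ GeV and $M_2=10^6$ GeV, and far below the margin with three singlets.

## 5 Summary

We have shown that leptogenesis with Dirac singlets and exact $B-L$ needs no mass degeneracy. The asymmetry is produced at a thermal level crossing, moved into a protected flavour by the heavy singlet, and converted into baryon number through the light one. Within the standard kinetic equations, Eqs. (25) and (27) replace the condition $M_2/M_1-1\lesssim10^{-5}$ of Ref. [4] by a viable range that reaches $M_2/M_1=10^4$, using the same two singlets.

The mechanism requires hierarchical Yukawa couplings, as did the non-resonant example of Ref. [4]. It also requires a reheating temperature above $T_r$, which lies between $10^6$ and $10^9$ GeV for the points in Table 1. The active–sterile mixing $(174\,{\rm GeV}\,\lambda_1/M_1)^2$ is at most about $10^{-5}$, so these solutions lie below present collider limits.

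Our conditions are sufficient, and we have not optimized them. Larger $M_2$ and larger mixings require $\lambda_1\gtrsim y_\tau$ or a different production regime, and remain to be studied.
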